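# Péclet robust error estimates for a stabilized finite element method in a turbulent flow with Kolmogorov scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convection–diffusion with $L^2$ data in an incompressible Gaussian flow that has Kolmogorov scaling in space and time. The flow has no separation of scales and is only Hölder continuous. We discretize with the continuous interior penalty method, using the resolved part of the velocity and no subgrid model. In three dimensions the root mean square of the filtered error is $O(h^\nu)$ for every $\nu<1/4$, and in two dimensions for every $\nu<1/12$. In three dimensions the method also converges at an algebraic rate in $L^2$, and the numerical dissipation approximates the physical one. All estimates are uniform in the diffusivity. The $L^2$ estimate fails without stabilization.

*Keywords:* scalar turbulence; implicit large eddy simulation; stabilized finite element method; error estimates.

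*AMS Subject Classification:* 65M12, 65M15, 65M60, 76F25, 76F65

## 1. Introduction

Stabilized finite element methods are often applied to turbulent flows on meshes that are far too coarse for the smallest scales, with the stabilization as the only subgrid model [16, 23]. This practice rests on two expectations. The large scales should be accurate however high the Péclet number, and the stabilization should remove energy at the same rate as the physical cascade. In this paper we prove both statements for a passive scalar in a classical model of a turbulent velocity field.

Our starting point is the work of Burman [3], who asked which transport problems are computable at high Péclet number. He obtained the order $h^{1/2}$ for a filtered error and $L^2$ data. His velocity is a Lipschitz field plus a fluctuation of amplitude $O(\mu^{1/2})$, where $\mu$ is the diffusivity, so it has no inertial range. Other results for rough velocities concern Sobolev fields [17, 19, 25, 26], with rates in logarithmic transport distances for upwind finite volume schemes [25, 26].

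A field with the Kolmogorov spectrum has only one third of a derivative, and here there is a real obstruction. Colombo, Crippa and Sorella [9] constructed Hölder fields for which the solution has no limit as $\mu\to0$. For such a field, no scheme that depends continuously on $\mu\ge0$ can converge uniformly in $\mu$. Some property of the flow other than its regularity must therefore be used. We use its randomness.

Much is known about the continuous problem. For the white in time Kraichnan model see [13, 21], and for models in which large eddies carry small ones see [2, 10, 15]. We consider the Gaussian ensemble with scale dependent correlation time [7]. For fields of this type, Komorowski and Peszat [20] identified the zero diffusivity limit of the law of one particle. Luongo and Pappalettera [22] proved well-posedness, anomalous regularization and anomalous dissipation, under conditions on the decorrelation rates that allow a perturbative comparison with the Kraichnan model. We make no such comparison: under Kolmogorov scaling an eddy relaxes no faster than it turns over. To our knowledge, no error estimate uniform in $\mu$ was known for a numerical method in such a flow.

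As in [3] we argue by duality, but we do not estimate the dual solution $\varphi$ itself. Since the scheme uses only the past of the velocity, the mean square error involves only the conditional expectation of $\varphi(x)\varphi(y)$ given the present. This function solves a hypoelliptic equation. Its drift has Hölder exponent $1/3$, which is the critical one [6], and we gain regularity from the contribution of many scales to the noise. For the $L^2$ estimate we then show that the discrete solution itself loses its fine scales.

## 2. The advection–diffusion equation in a Kolmogorov flow

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ with $d=2,3$, and let $I=[0,T]$ and $Q=I\times\Omega$. For $0<\mu\le1$ and deterministic data $u_0\in L^2(\Omega)$, $f\in L^2(Q)$, we consider
$$\partial_tu+\beta\cdot\nabla u-\mu\Delta u=f,\qquad u(0)=u_0.\tag{2.1}$$
We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the scalar product and norm of $L^2(X)$, and set $\Theta=\|u_0\|_\Omega+\|f\|_Q$. The projection onto the Fourier modes $|p|\le R$ is denoted by $\mathcal P_R$.

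Choose one vector $q$ from each pair $\pm q\in\mathbb Z^d\setminus\{0\}$, together with an orthonormal basis of $q^\perp$. Let $b_\iota$ enumerate the fields $a\cos(q\cdot x)$ and $a\sin(q\cdot x)$ with $a$ in this basis. In sums over $\iota$, $q$ denotes the wave vector of $b_\iota$. The velocity is
$$\beta=\overline\beta+\beta',\qquad \beta'(t,x)=\sum_\iota\sigma_q\,\xi_\iota(t)\,b_\iota(x).\tag{2.2}$$
Here $\overline\beta\in C^{1/3}(Q)$ is an arbitrary deterministic divergence free field. The $\xi_\iota$ are independent stationary Ornstein–Uhlenbeck processes with $\mathbb E\,\xi_\iota(t)\xi_\iota(s)=e^{-\lambda_q|t-s|}$, and $\mathcal F_t$ is their filtration. We assume
$$\sigma_q^2\sim|q|^{-d-2/3},\qquad |q|^{2/3}\lesssim\lambda_q\lesssim|q|.\tag{2.3}$$
The first condition is the $k^{-5/3}$ energy spectrum. The second covers Kolmogorov's rate $|q|^{2/3}$, the sweeping rate $|q|$, and everything in between. No constant in (2.3) needs to be small or large.

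Constants hidden in $\lesssim$ may depend on $T$, $\|\overline\beta\|_{C^{1/3}}$, the constants in (2.3), the mesh regularity, the penalty parameter and the exponents in a statement. They never depend on $\mu$, the mesh size $h$ or the data.

Almost surely $\beta$ is bounded and divergence free. Hence (2.1) has a unique solution in $C(I;L^2)\cap L^2(I;H^1)$. This solution is adapted, and $\|u(t)\|_\Omega\lesssim\Theta$.

Let $u_h$ be the approximation defined in Section 4 and let $e=u-u_h$. Following [3], for $0<\mathfrak h\le1$ we define the filtered error at time $t$ by
$$-\mathfrak h\Delta\tilde e+\tilde e=e(t),\qquad\|\tilde e\|_{\mathfrak h}^2=\mathfrak h\|\nabla\tilde e\|_\Omega^2+\|\tilde e\|_\Omega^2 .$$
Our main results are Theorems 7.2 and 7.3. For $d=3$, any $\nu<1/4$ and some $\nu_0>0$, they give
$$\big(\mathbb E\|\tilde e\|_\Omega^2\big)^{1/2}\lesssim\mathfrak h^{-3/4}h^{\nu}\,\Theta,\qquad\big(\mathbb E\|u-u_h\|_Q^2\big)^{1/2}\lesssim h^{\nu_0}\,\Theta .$$
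The second estimate has no analogue for a smooth flow, as one sees by taking $u_0$ orthogonal to the finite element space and letting $\mu\to0$.

## 3. Estimates for the velocity field

In this section the sum in (2.2) is restricted to $|q|\le\Lambda<\infty$. All constants are independent of $\Lambda$.

We regard $\xi$ as an independent variable with standard Gaussian law. We consider functions of $(t,\xi,Z)$, where $t$ lies in an interval $J\subset I$ and $Z=(x,y)\in\Omega^2$. The $L^2$ product and norm in all these variables are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A subscript $0$ means that $t$ is fixed, and $\|\cdot\|_\xi$ is the norm in $\xi$ alone. We write $\|\cdot\|_{(r)}$ for the norm that is $H^r$ in $Z$ and $L^2$ in the remaining variables. Set
$$B=(\beta(x),\beta(y)),\qquad\mathcal B=B\cdot\nabla_Z,\qquad\mathcal L=\partial_t+\mathcal B,$$
$$\mathcal A=\sum_\iota\lambda_q(\partial_{\xi_\iota}^2-\xi_\iota\partial_{\xi_\iota}),\qquad D=(\lambda_q^{1/2}\partial_{\xi_\iota})_\iota .$$
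Then $\mathcal B$ is skew, and $\mathcal A=-D^*D$ is the generator of $\xi(t)$.

Let $1=\sum_NP_N$, $N=1,2,4,\dots$, be a smooth radial Littlewood–Paley decomposition on $\Omega^2$, and put $B_L=P_LB$. For $N\ge2$, an *$N$-multiplier* is a real operator with symbol $\rho(p/N)$, where $\rho$ is a fixed smooth function supported in $1/2\le|p|\le2$. The operator $P_N$ is an example.

**Lemma 3.1.** *For every vector $c$ and function $\Phi(\xi)$,*
$$\|(c\cdot\xi)\Phi\|_\xi\le2|c|\,\|\Phi\|_\xi+2\|c\cdot\nabla_\xi\Phi\|_\xi.\tag{3.1}$$
*Consequently, for every $(t,Z)$ and $j=0,1$,*
$$\|\nabla^jB_L(t,Z)\,\Phi\|_\xi\lesssim L^{j-1/3}\big(\|\Phi\|_\xi+L^{-1/3}\|D\Phi\|_\xi\big).\tag{3.2}$$

*Proof.* Gaussian integration by parts gives
$$\mathbb E(c\cdot\xi)^2\Phi^2=|c|^2\,\mathbb E\Phi^2+2\,\mathbb E\big[(c\cdot\xi)\Phi\;c\cdot\nabla_\xi\Phi\big],$$
and (3.1) follows from Young's inequality. The deterministic part of $\nabla^jB_L$ is $O(L^{j-1/3})$. Each component of its random part has the form $c\cdot\xi$, with $|c|\lesssim L^{j-1/3}$ and $c$ supported on $|q|\sim L$. There $\lambda_q\gtrsim L^{2/3}$, which gives (3.2). ∎

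The next estimate is a Gaussian version of the usual Littlewood–Paley bound for the energy flux [8].

**Lemma 3.2 (Commutator estimate).** *Let $P$ be an $N$-multiplier. For a function $K$ set*
$$a_N=\|P_NK\|,\qquad\tilde a_N=\sum_{N'}\min\{N'/N,\,(N/N')^{1/3}\}\,a_{N'}.$$
*Then for every $\Phi$,*
$$|\langle[\mathcal B,P]K,\Phi\rangle|\lesssim\tilde a_N\big(N^{2/3}\|\Phi\|+N^{1/3}\|D\Phi\|\big),\tag{3.3}$$
$$\|[\mathcal B,P]\Phi\|\lesssim N^{2/3}\|\Phi\|+N^{1/3}\|D\Phi\|.\tag{3.4}$$

*Proof.* First let $L\le N/16$. Only frequencies of $K$ comparable to $N$ contribute to $[B_L\cdot\nabla,P]K$, so we may assume $\|\nabla K\|\lesssim N\tilde a_N$. If $k$ is the kernel of $P$ on $\mathbb R^{2d}$, this commutator equals
$$\int k(W)\,\big(B_L(Z)-B_L(Z-W)\big)\cdot\nabla K(Z-W)\,dW .$$
Write the increment as an integral of $\nabla B_L$, attach this factor to $\Phi$, and apply (3.2). Since $\int|k||W|\,dW\lesssim N^{-1}$, we obtain the bound $\tilde a_N(L^{2/3}\|\Phi\|+L^{1/3}\|D\Phi\|)$. Summation over $L$ gives the right hand side of (3.3).

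For $L>N/16$ we treat the two terms of the commutator separately. Put $\omega=\|\Phi\|+N^{-1/3}\|D\Phi\|$. By (3.2),
$$\sum_{L>N/16}|\langle B_L\cdot\nabla PK,\Phi\rangle|\lesssim N\tilde a_N\,N^{-1/3}\omega .$$
It remains to bound $\sum_{L>N/16}\langle B_L\cdot\nabla P_{N'}K,P^*\Phi\rangle$. For $N'\le16N$ it is $O(N'a_{N'}N^{-1/3}\omega)$. For $N'>16N$ only $L\gtrsim N'$ contribute, and moving the gradient onto $P^*\Phi$ gives $O(a_{N'}N'^{-1/3}N\omega)$. This proves (3.3).

Estimate (3.4) follows by duality, because $[\mathcal B,P]^*=[\mathcal B,P^*]$ and $\tilde a_N\lesssim\|K\|$. ∎

## 4. Finite element discretization

Let $V_h$ be the space of continuous piecewise affine functions on a periodic, shape regular, quasi-uniform simplicial mesh of size $h\le1$. Let $\pi_h$ be the $L^2$-projection onto $V_h$. We use the continuous interior penalty [5, 12],
$$s_h(v,w)=\gamma h^2\sum_F([\![\nabla v]\!],[\![\nabla w]\!])_F,\qquad|v|_s^2=s_h(v,v),$$
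where $\gamma>0$ is fixed and $F$ runs over the faces.

Let $\beta_h$ be the field (2.2) with the sum restricted to $|q|\le1/h$. The method is to find $u_h(t)\in V_h$ with $u_h(0)=\pi_hu_0$ and
$$(\partial_tu_h+\beta_h\cdot\nabla u_h,v_h)_\Omega+\mu(\nabla u_h,\nabla v_h)_\Omega+s_h(u_h,v_h)=(f,v_h)_\Omega\quad\forall v_h\in V_h.\tag{4.1}$$
The solution is adapted. Testing with $u_h$ gives, for every realization,
$$\sup_I\|u_h\|_\Omega^2+\int_I\big(\mu\|\nabla u_h\|_\Omega^2+|u_h|_s^2\big)\,dt\lesssim\Theta^2.\tag{4.2}$$
We will use the standard approximation estimates
$$\begin{aligned}\|\phi-\pi_h\phi\|_\Omega+h^{1/2}|\pi_h\phi|_s&\lesssim h^r\|\phi\|_{H^r},&&0\le r\le2,\\ \|\nabla(\phi-\pi_h\phi)\|_\Omega&\lesssim h^{r-1}\|\phi\|_{H^r},&&1\le r\le2.\end{aligned}\tag{4.3}$$

**Lemma 4.1.** *For $v_h\in V_h$ and every vector field $b\in C^{1/4}(\Omega)$,*
$$h^{3/4}\|\nabla v_h\|_\Omega\lesssim|v_h|_s+\|v_h\|_\Omega,\tag{4.4}$$
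$$h^{1/2}\|(1-\pi_h)(b\cdot\nabla v_h)\|_\Omega\lesssim\|b\|_{C^{1/4}}\big(|v_h|_s+\|v_h\|_\Omega\big).\tag{4.5}$$

*Proof.* Elementwise integration by parts and the discrete trace inequality give
$$\|\nabla v_h\|_\Omega^2\le\sum_F\|[\![\nabla v_h]\!]\|_F\|v_h\|_F\lesssim h^{-3/2}|v_h|_s\|v_h\|_\Omega,$$
which proves (4.4).

Let $i_hb$ be the nodal interpolant of $b$ and put $w=i_hb\cdot\nabla v_h$. The function $w$ is piecewise affine, so nodal averaging [4] gives
$$\|(1-\pi_h)w\|_\Omega^2\lesssim h\sum_F\|[\![w]\!]\|_F^2\lesssim h^{-1}\|b\|_{L^\infty}^2|v_h|_s^2 .$$
For the remainder use $|b-i_hb|\lesssim h^{1/4}\|b\|_{C^{1/4}}$ and (4.4). ∎

The unresolved velocity $w=\beta-\beta_h$ is the divergence of the skew matrix $\Psi_{il}=\Delta^{-1}(\partial_iw_l-\partial_lw_i)$. Set
$$\delta_h=\|w\|_{L^\infty(Q)}+h^{-1}\|\Psi\|_{L^\infty(Q)}.$$

**Lemma 4.2.** *For $v,\phi\in H^1(\Omega)$ and $0\le r\le1$,*
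$$|((\beta-\beta_h)\cdot\nabla v,\phi)_\Omega|\lesssim\delta_hh^r\|\nabla v\|_\Omega\|\phi\|_{H^r}.\tag{4.6}$$
*Moreover, every moment of $X=1+\sup_I\|\beta_h\|_{C^{1/4}(\Omega)}+h^{-1/4}\delta_h$ is bounded uniformly in $h$.*

*Proof.* The case $r=0$ is clear. Skew symmetry gives $(w\cdot\nabla v,\phi)_\Omega=-\sum_{i,l}(\Psi_{il}\partial_lv,\partial_i\phi)_\Omega$, which is the case $r=1$. Interpolation yields (4.6).

By Dudley's entropy bound and Gaussian concentration, the supremum over $Q$ of a block of modes of $\beta'$ with $|q|\sim L$ has all $L^p$ norms $O(L^{-1/3}(\log2L)^{1/2})$. The corresponding block of $\Psi$ gains a factor $L^{-1}$. Sum over dyadic $L$, using Bernstein's inequality for the Hölder norm. ∎

## 5. Perturbation equation and the two point dual problem

### 5.1. Representation of the mean square error

By (2.1) and (4.1), the error solves $\partial_te+\beta\cdot\nabla e-\mu\Delta e=\mathcal R$, where
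$$\begin{aligned}\mathcal R(\phi)={}&(f-\beta_h\cdot\nabla u_h,\phi-\pi_h\phi)_\Omega+s_h(u_h,\pi_h\phi)\\&-((\beta-\beta_h)\cdot\nabla u_h,\phi)_\Omega-\mu(\nabla u_h,\nabla(\phi-\pi_h\phi))_\Omega .\end{aligned}\tag{5.1}$$
Fix $t_*\in I$ and finitely many smooth functions $\psi_l$. Let $\varphi_l$ solve
$$\partial_t\varphi_l+\beta\cdot\nabla\varphi_l+\mu\Delta\varphi_l=0,\qquad\varphi_l(t_*)=\psi_l .$$
On $J=[0,t_*]$ define
$$G=\sum_l\psi_l\otimes\psi_l,\qquad K(t)=\sum_l\mathbb E\big[\varphi_l(t)\otimes\varphi_l(t)\mid\mathcal F_t\big].$$
By the Markov property, $K$ is a function of $(t,\xi(t),Z)$. We identify a function on $\Omega^2$ with the integral operator that has it as kernel.

For each realization, $\frac{d}{dt}(e,\varphi_l)_\Omega=\mathcal R(\varphi_l)$. Multiply by $2(e,\varphi_l)_\Omega$, integrate in time, sum over $l$ and take expectations. Since $e$ and $\mathcal R$ are adapted, we obtain
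$$\mathbb E\,(Ge(t_*),e(t_*))_\Omega=\mathbb E\,(K(0)e(0),e(0))_\Omega+2\,\mathbb E\int_0^{t_*}\mathcal R(Ke)\,dt.\tag{5.2}$$

### 5.2. Regularity of the dual solution

We first construct perturbations of the velocity that move one particle but not a second, distant one. Spreading the perturbation over $n$ octaves makes it cheap. This provides the small parameter that the critical scaling does not.

**Lemma 5.1.** *Let $n\ge1$, $0<\ell\le2^{-n-3}$, $x_0\in\Omega$, and let $a$ be a unit vector. There is a vector $c$, supported on $|q|\le1/\ell$, such that $g=\sum_\iota\sigma_qc_\iota b_\iota$ satisfies*
$$|g(x)-a|\lesssim1/n\ \text{ if }|x-x_0|\le\ell,\qquad|g(x)|\lesssim1/n\ \text{ if }|x-x_0|\ge2^n\ell,$$
*and*
$$\sum\lambda_q^{-1}c_\iota^2\lesssim n^{-1},\qquad\sum c_\iota^2\lesssim\ell^{-2/3},\qquad\sum\lambda_qc_\iota^2\lesssim\ell^{-5/3}.\tag{5.3}$$

*Proof.* Let $\Gamma_q$ be the orthogonal projection onto $q^\perp$. Let $\rho$ be smooth, positive on $(1/2,2)$ and zero elsewhere. Set
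$$g^L(x)=C_L\sum_{q\in\mathbb Z^d\setminus\{0\}}\rho(|q|/L)\,\Gamma_qa\,\cos(q\cdot(x-x_0)).$$
By the symmetries of the lattice we can choose $C_L\sim L^{-d}$ so that $g^L(x_0)=a$. Then $|g^L(x)-a|\lesssim L|x-x_0|$, and Poisson summation gives $|g^L(x)|\lesssim(L|x-x_0|)^{-1}$.

Let $g$ be the average of the $g^L$ over $L=2^{-j}/\ell$, $j=1,\dots,n$. The pointwise bounds follow by summing geometric series. The coefficients satisfy $c_\iota^2\lesssim n^{-2}|q|^{2/3-d}$ and are supported on $n+1$ octaves. Together with (2.3) this gives (5.3). ∎

**Theorem 5.2.** *Let $1/2<m<d/3$ and $\|G\|_{L^\infty}+\|G\|_{H^1}\le1$. Then*
$$\|K\|_{(m)}+\mu^{1/2}\|K\|_{(m+1/2)}+\|K(0)\|_{(m-1/2)}\lesssim1 .$$

*Proof.* We commute the transport with shifts of the velocity, in the manner of Hörmander [18]; see also [1]. Fix $m'$ with $m<m'<d/3\le1$.

*Step 1: truncation.* Restrict (2.2) to $|q|\le\Lambda$ and mollify $\overline\beta$ in space at scale $1/\Lambda$. For this field, $K$ is the expectation of $G$ along the diffusion with generator $\mathcal B+\mathcal A+\mu\Delta_Z$. Hence $K$ is smooth in $(\xi,Z)$, its derivatives grow at most exponentially in $|\xi|$, and
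$$\mathcal LK+\mathcal AK+\mu\Delta K=0,\qquad K(t_*)=G,\qquad|K|\le1 .$$
As $\Lambda\to\infty$ the velocity converges uniformly, almost surely. Since $\mu>0$, the energy estimate shows that each $\varphi_l$ converges in $C(I;L^2)$. By dominated convergence, $K$ converges in the norm $\sup_t\|\cdot\|_0$. In Steps 2–4 we fix $N\ge2$ and work with $\Lambda\ge N$.

*Step 2: energy at frequency $N$.* With the notation of Lemma 3.2, put $A_N=\tilde a_N+N^{-1}$ and
$$|||\Phi|||^2=\sup_J\|\Phi\|_0^2+(N^{2/3}+\mu N^2)\|\Phi\|^2+\|D\Phi\|^2+\mu\|\nabla\Phi\|^2 .$$
If $P$ is an $N$-multiplier, then $k=PK$ solves
$$\mathcal Lk=-\mathcal Ak-\mu\Delta k+[\mathcal B,P]K .$$
We have $\|k\|\lesssim\tilde a_N$, $\|k(t_*)\|_0\lesssim N^{-1}$ and $N\|k\|\lesssim\|\nabla k\|$. Test the equation first with $k$ on $[t,t_*]$ and then with a general $\Phi$. By (3.3),
$$|||k|||\lesssim N^{1/3}A_N,\qquad|\langle\mathcal Lk,\Phi\rangle|\lesssim N^{1/3}A_N\,|||\Phi|||.\tag{5.4}$$
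We use this for $k=P_NK$ and for $k_i=N\partial_i\Delta^{-1}P_NK$, $i=1,\dots,2d$. Note that $\sum_i\partial_ik_i=Nk$.

*Step 3: shifts.* Let $n$ be an integer to be chosen, and set
$$\ell=N^{-2m'/d},\qquad\eta=n^{1/4}N^{-1/3}.$$
In this step and the next, $N$ is large depending on $n$, and hidden constants do not depend on $n$.

Take a smooth partition of unity $\chi_j\ge0$ on $\Omega^2$ with bounded overlap. Let $\chi_j$ be supported in the ball of radius $\ell$ about $(x_j,y_j)$, with $|\nabla\chi_j|\lesssim1/\ell$. Call $j$ *far* if $|x_j-y_j|\ge2^{n+1}\ell$.

For far $j$ and $1\le i\le2d$, apply Lemma 5.1 at $x_j$ if $i\le d$, and at $y_j$ otherwise. This gives $c$ and $g$ such that $g_{ij}(Z)=(g(x),g(y))$ differs from the $i$th coordinate vector by $O(1/n)$ on the support of $\chi_j$. Define
$$(U_{ij}\Phi)(\xi)=\Phi(\xi+\eta c)\exp\big(-\tfrac12\eta\,c\cdot\xi-\tfrac14\eta^2|c|^2\big).$$
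This operator is unitary in $L^2_\xi$, with generator $\eta(c\cdot\nabla_\xi-c\cdot\xi/2)$. It commutes with $\nabla_Z$, and
$$[U_{ij},\mathcal L]=\eta\,g_{ij}\cdot\nabla\,U_{ij},\qquad\partial_{\xi_\iota}U_{ij}=U_{ij}\big(\partial_{\xi_\iota}-\tfrac12\eta c_\iota\big).$$
Since $\ell\ge N^{-2/3}$, for large $N$ we have $\eta\ell^{-1/3}\le n^{-1/4}$ and $\eta\ell^{-5/6}\le N^{1/3}$. Thus (3.1) and (5.3) give, for $U=U_{ij}$ and for its adjoint,
$$\begin{aligned}\|U\Phi-\Phi\|_\xi&\lesssim n^{-1/4}\big(\|\Phi\|_\xi+N^{-1/3}\|D\Phi\|_\xi\big),\\ \|DU\Phi\|_\xi&\lesssim\|D\Phi\|_\xi+N^{1/3}\|\Phi\|_\xi .\end{aligned}\tag{5.5}$$
As $1/\ell\le N$, the operator $W_i=\sum_{j\text{ far}}\chi_jU_{ij}$ and its adjoint are bounded in the norm $|||\cdot|||$.

*Step 4: the gain.* Integration by parts and (5.4) give
$$\langle[W_i,\mathcal L]k_i,k\rangle=\langle\mathcal Lk_i,W_i^*k\rangle+\langle W_ik_i,\mathcal Lk\rangle-\big[\langle W_ik_i,k\rangle_0\big]_0^{t_*}=O(N^{2/3}A_N^2).$$
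The left hand side also equals
$$\eta\sum_{j\text{ far}}\langle\chi_jg_{ij}\cdot\nabla k_i,U_{ij}^*k\rangle-\sum_{j\text{ far}}\langle U_{ij}k_i,(B\cdot\nabla\chi_j)k\rangle.\tag{5.6}$$
Since $|k|\lesssim1$ and $B(t,Z)$ has Gaussian tails, $\|Bk\|\lesssim\|k\|\log N+N^{-1}$. The second sum is therefore $O(\ell^{-1}A_N^2\log N)$. This is $O(N^{2/3}A_N^2)$, because $2m'/d<2/3$.

In the first sum, replace $U_{ij}^*k$ by $k$ and $g_{ij}\cdot\nabla$ by $\partial_i$. By (5.4) and (5.5), this changes (5.6) by $O(\eta Nn^{-1/4}A_N^2)=O(N^{2/3}A_N^2)$. Summing over $i$, with $\chi=\sum_{j\text{ far}}\chi_j$, we find
$$\eta N\langle\chi k,k\rangle\lesssim N^{2/3}A_N^2,\qquad\text{that is,}\qquad\langle\chi k,k\rangle\lesssim n^{-1/4}A_N^2 .$$
The support of $1-\chi$ has measure $O((2^n\ell)^d)=O(2^{nd}N^{-2m'})$, and $|k|\lesssim1$. Hence
$$a_N\le Cn^{-1/8}\tilde a_N+C_nN^{-m'},\tag{5.7}$$
with $C$ independent of $n$.

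*Step 5: conclusion.* Let $\Lambda\to\infty$ with $N$ fixed. After enlarging $C_n$, (5.7) holds for the full velocity and every $N$.

The positive linear map $a\mapsto\tilde a$ is bounded for the norm $\sup_Na_N$. Since $m'<1$, it is also bounded for $\sup_NN^{m'}a_N$. Choose $n$ so that $Cn^{-1/8}$ times either operator norm is at most $1/2$. The sequence $a_N$ is bounded, so iteration of (5.7) gives $a_N+\tilde a_N\lesssim N^{-m'}$.

Finally, passing to the limit in (5.4) gives
$$\|P_NK(0)\|_0+\mu^{1/2}N\|P_NK\|\lesssim N^{1/3-m'}.$$
Summation over $N$ proves the theorem. ∎

## 6. Decay of the fine scales of the discrete solution

In this section $d=3$, and $\mathcal B$, $\mathcal L$ and $\mathcal A$ refer to the resolved field $\beta_h$.

Let $S_h=S_h(t_*,t)$ be the solution operator of (4.1) with $f=0$. It is a contraction on $V_h$. Define
$$H(t,\xi)=\mathbb E\big[S_h^*S_h\pi_h\mid\xi(t)=\xi\big],\qquad0\le t\le t_* .$$
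As an operator, $0\le H\le1$. As a kernel, $H$ belongs to $V_h\otimes V_h$ and is smooth in $\xi$ with bounded derivatives. Its backward Kolmogorov equation is
$$\mathcal LH+\mathcal AH=\mathcal Z.\tag{6.1}$$
Here $\langle\mathcal Z,\Phi\rangle$ is the sum of two terms. The first is
$$(\beta_h\cdot\nabla H,\Phi-\pi_h\Phi)_\Omega+\mu(\nabla H,\nabla\pi_h\Phi)_\Omega+s_h(H,\pi_h\Phi),$$
computed in the variable $x$ and integrated over the other variables. The second is the same expression in $y$.

The next lemma is a hypocoercivity estimate in the spirit of [11]. Large eddies sweep a particle through small ones before these can act on it [14]. We therefore test the equation with those small eddies that are nearly constant along the local large scale velocity.

**Lemma 6.1.** *Let $J=[t_1,t_2]\subset[0,t_*]$ and $E=1+\|H(t_2)\|_0$. Then, with norms taken over $J$,*
$$\|P_NH\|^2\lesssim N^{-1/100}E^2\qquad\text{for all }N.$$

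*Proof.* *Step 1: reductions.* Testing (6.1) with $H$ shows that $\|H(t)\|_0$ is nondecreasing in $t$, and that
$$\sup_J\|H\|_0+\|H\|+\|DH\|+\mu^{1/2}\|\nabla H\|+|H|_s\lesssim E .$$
Here $|H|_s$ is the stabilization seminorm in $x$ or $y$, integrated over the other variables. By (4.4), $\|\nabla H\|\lesssim h^{-3/4}E$. The claim follows at once if $N\ge h^{-4/5}$ or $\mu\ge N^{-3/2}$. We assume that neither holds and that $N$ is large.

We bound $\mathcal Z$ with (4.3) and (4.5). At each $(t,\xi)$, both the $L^2(\Omega^2)$ norm and the stabilization seminorm of $H$ are $O(h^{-2})$. By Lemma 4.2 we may therefore replace $\|\beta_h\|_{C^{1/4}}$ by $h^{-1/10}$, with an error that is absorbed in $E\ge1$. Thus
$$|\langle\mathcal Z,\Phi\rangle|\lesssim E\big(h^{7/5}\|\Phi\|_{(2)}+\mu^{1/2}\|\Phi\|_{(1)}\big)\lesssim N^{1/4}E\big(\|\Phi\|+N^{-2}\|\Phi\|_{(2)}\big).\tag{6.2}$$

*Step 2: the test function.* Set
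$$M=N^{21/20},\qquad\kappa=N^{-1/8},\qquad L=\kappa^{-3},\qquad\alpha=\kappa^{-1/2}M^{1/3}.$$
Then $L<M$ and $2M\le1/h$. Let $\beta^\sharp$ be the part of $\beta'$ in the shell $M\le|q|<2M$, and let $\mathcal B^\sharp$ be the corresponding part of $\mathcal B$. Let $\Pi$ denote expectation over the variables $\xi_\iota$ of this shell. By the Gaussian Poincaré inequality, $H^\perp=H-\Pi H$ satisfies
$$\|H^\perp\|\lesssim M^{-1/3}E.\tag{6.3}$$

For $v\in\kappa(\mathbb Z+\frac12)^3$, let $\mathcal Q_v$ be the set of $q$ in the shell with $|q\cdot v|\le\kappa M|v|$. It has cardinality $\sim\kappa M^3$. Since $d=3$, for any unit vector $a$ a fixed fraction of these $q$ satisfy $|\Gamma_qa|\ge1/2$. Hence all eigenvalues of
$$C_v=\sum_{q\in\mathcal Q_v}\sigma_q^2\Gamma_q$$
are comparable to $\alpha^{-2}$.

Let $V$ be the sum of the modes of $\beta'$ with $|q|\le L$ and a space–time mollification of $\overline\beta$ at scale $1/L$. Let $\chi_v$ be a smooth partition of unity on $\mathbb R^3$ at scale $\kappa$, with $\chi_v$ centred at $v$. Define
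$$A_v(x)=C_v^{-1}\sum_{\iota:\,q\in\mathcal Q_v}\sigma_q\xi_\iota b_\iota(x),\qquad A(t,x)=\sum_v\chi_v(V(t,x))\,A_v(x).$$
We have $\Pi A=0$ and
$$\Pi[A_v(x)\otimes\beta^\sharp(y)]=C_v^{-1}\sum_{q\in\mathcal Q_v}\sigma_q^2\Gamma_q\cos(q\cdot(x-y)).$$
It follows that
$$\Pi[A(x)\otimes\beta^\sharp(x)]=\mathrm{Id},\qquad\|\Pi[A(x)\otimes\beta^\sharp(\cdot)]\|_\Omega\lesssim(\kappa M^3)^{-1/2}.\tag{6.4}$$
Using $\lambda_q\lesssim|q|$ and $\kappa^{-1}|DV|\lesssim\kappa^{-1}L^{1/6}\le M^{1/2}$, we also obtain
$$\Pi|A|^4\lesssim\alpha^4,\qquad\Pi|DA|^2\lesssim\alpha^2M.\tag{6.5}$$

Next, at each $(t,x)$ and in every $L^p_\xi$ with $p<\infty$,
$$\nabla^jA=O(\alpha M^j)\quad(j\le2),\qquad\mathcal LA=O(\alpha\kappa M).\tag{6.6}$$
For the first bound, note that each derivative of $\chi_v(V)$ costs a factor $L\le M$. For the second, write
$$\mathcal LA=\sum_v\Big[(\nabla\chi_v(V)\cdot\mathcal LV)A_v+\chi_v(V)(\beta_h-v)\cdot\nabla A_v+\chi_v(V)\,v\cdot\nabla A_v\Big].$$
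The field $V$ is independent of the $A_v$, and given $V$ only boundedly many $v$ contribute. In the first term $\nabla\chi_v(V)\cdot\mathcal LV=O(\kappa^{-1}L^{2/3})$, and $\kappa^{-1}L^{2/3}=L\le\kappa M$. In the second, $\beta_h-v=O(L^{-1/3}+\kappa)=O(\kappa)$. In the third we use the definition of $\mathcal Q_v$ and $|v|\lesssim1+|V|$.

Finally let $P=N^{-1}\nabla_xP_N^2$, and put
$$Y=\Pi PH,\qquad\Phi=A\cdot Y .$$
Then $Y$ does not depend on the shell variables, and $\sup_J\|Y\|_0+\|DY\|\lesssim E$. The Fourier coefficients of $H$ are bounded, so $|\nabla^jY|\lesssim N^{6+j}$ pointwise. In products with $Y$ and its derivatives we may thus treat (6.6) as uniform bounds, at the price of a factor $N^\epsilon$, where $\epsilon=1/400$. Indeed, the exceptional set has probability smaller than any power of $1/N$.

*Step 3: the estimate.* By (6.5) and (6.6),
$$\sup_J\|\Phi\|_0\lesssim\alpha E,\qquad\|D\Phi\|\lesssim\alpha M^{1/2}E,\qquad\|\Phi\|_{(2)}\lesssim N^\epsilon\alpha M^2E .$$
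Test (6.1) with $\Phi$ and integrate by parts. Using (6.2) and $N^{1/4+\epsilon}(M/N)^2\le M^{1/2}$, we get
$$|\langle H,\mathcal L\Phi\rangle|\lesssim\alpha M^{1/2}E^2=N^{15/16}E^2.\tag{6.7}$$

We now split $H=\Pi H+H^\perp$. The operator $\mathcal L-\mathcal B^\sharp$ commutes with $\Pi$, and $\Pi\Phi=0$. By (6.4),
$$\Pi\mathcal L\Phi=\Pi\mathcal B^\sharp\Phi=\nabla_x\cdot Y+\sum_{i,l}\Pi[A_i(x)\beta^\sharp_l(y)]\,\partial_{y_l}Y_i .$$
Bernstein's inequality gives $\|\nabla_yY\|_{L^\infty_y}\lesssim N^{5/2}\|Y\|_{L^2_y}$. The last sum therefore has norm at most $C(\kappa M^3)^{-1/2}N^{5/2}E=CN^{79/80}E$. Hence
$$\langle\Pi H,\mathcal L\Phi\rangle=-N^{-1}\|\nabla_x\Pi P_NH\|^2+O(N^{79/80}E^2).\tag{6.8}$$

For the part $H^\perp$, write $\mathcal L\Phi=(\mathcal LA)\cdot Y+A\cdot\mathcal LY$. By (6.3) and (6.6),
$$|\langle H^\perp,(\mathcal LA)\cdot Y\rangle|\lesssim N^\epsilon\kappa^{1/2}ME^2=N^{99/100}E^2 .$$
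Equation (6.1) gives
$$\mathcal LY+\mathcal AY=\Pi\big(P\mathcal Z+[\mathcal B,P]H-\mathcal B^\sharp PH\big)+\mathcal B^\sharp Y .$$
We apply (6.2), (3.4), (6.5) and $\Pi|\beta^\sharp|^4\lesssim M^{-4/3}$ to obtain $\|A\cdot(\mathcal LY+\mathcal AY)\|\lesssim\alpha N^{2/3}E$. Paired with $H^\perp$, this contributes $O(\kappa^{-1/2}N^{2/3}E^2)$. Since $DY$ does not depend on the shell variables, (6.5) also gives
$$|\langle H^\perp,A\cdot\mathcal AY\rangle|=|\langle D(AH^\perp),DY\rangle|\lesssim\alpha M^{1/2}E^2 .$$
Altogether $|\langle H^\perp,\mathcal L\Phi\rangle|\lesssim N^{99/100}E^2$.

Combining this with (6.7) and (6.8) yields $\|\nabla_x\Pi P_NH\|^2\lesssim N^{2-1/100}E^2$. The same holds for $\nabla_y$, because $H$ is symmetric. Together with (6.3), this proves the lemma. ∎

We now use Nash's argument [24], with the operator norm in the role of the $L^1$ norm.

**Theorem 6.2.** *Let $d=3$. There is an absolute constant $\varsigma>0$ such that, for all $R\ge1$,*
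$$\mathbb E\|(1-\mathcal P_R)u_h\|_Q^2\lesssim R^{-\varsigma}\Theta^2 .$$

*Proof.* The function $z(r)=\|H(t_*-r)\|_0^2$ is nonincreasing and bounded by $\dim V_h$. Since $H$ is a contraction, its part with frequencies $O(N)$ has squared $L^2(\Omega^2)$ norm $O(N^3)$. For $0\le r<r'\le t_*$, Lemma 6.1 therefore gives
$$z(r')\le CN^3+C(r'-r)^{-1}N^{-1/100}\,(1+z(r)).$$
Choosing $N$ as a large multiple of $(r'-r)^{-100}$, we get
$$z(r')\le\tfrac12z(r)+C(r'-r)^{-300}.$$
Iterate along $r_j=\vartheta^jr$, where $\vartheta<1$ and $\vartheta^{-300}<2$. Since $z$ is bounded, we obtain $z(r)\lesssim r^{-300}$ uniformly in $h$.

Let $H^{>R}$ be the part of $H$ with frequencies $|p|>R$, and let $2\tau\le t_*$. A second application of Lemma 6.1 gives
$$\frac1\tau\int_\tau^{2\tau}\|H^{>R}(t_*-r)\|_0^2\,dr\lesssim R^{-1/100}\tau^{-301}.\tag{6.9}$$
We take $\tau=R^{-1/30300}$, so that the right hand side equals $\tau^2$. We may assume that $R$ is so large that $2\tau\le T$.

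For $t=t_*-r$ with $r\in[\tau,2\tau]$, split $u_h(t)=v+w$, where $v=\mathcal P_Ru_h(t)$. Duhamel's formula gives
$$\|u_h(t_*)\|_\Omega\le\|v\|_\Omega+\|S_h\pi_hw\|_\Omega+C\tau^{1/2}\Theta .$$
Since $v$ and $w$ are orthogonal, it follows that
$$\|w\|_\Omega^2\le\|u_h(t)\|_\Omega^2-\|u_h(t_*)\|_\Omega^2+C\Theta\|S_h\pi_hw\|_\Omega+C\tau^{1/2}\Theta^2.\tag{6.10}$$
As $w$ is $\mathcal F_t$-measurable,
$$\mathbb E\|S_h\pi_hw\|_\Omega^2=\mathbb E\,(H(t)w,w)_\Omega\lesssim\Theta^2\|H^{>R}(t)\|_0 .$$

Take expectations in (6.10), average over $r\in[\tau,2\tau]$, and integrate over $t_*\in[2\tau,T]$. The difference of energies telescopes to $O(\tau\Theta^2)$. By (6.9), the remaining terms are $O(\tau^{1/2}\Theta^2)$. For each $r$, the time $t$ covers all of $I$ except a set of length $2\tau$. The claim follows with $\varsigma=1/60600$. ∎

## 7. Error estimates

### 7.1. A posteriori and a priori estimates in weak norms

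Define the residual quantity
$$\varrho^2=\|u_0-\pi_hu_0\|_\Omega^2+\int_I\Big(h\|(1-\pi_h)(f-\beta_h\cdot\nabla u_h)\|_\Omega^2+|u_h|_s^2+(\mu+h\delta_h^2)\|\nabla u_h\|_\Omega^2\Big)dt .$$

**Theorem 7.1 (A posteriori error estimate).** *Let $d=2,3$ and $0<\nu<(2d-3)/12$. For all $t_*\in I$ and $R\ge1$,*
$$\mathbb E\|\mathcal P_Re(t_*)\|_\Omega^2\lesssim R^dh^{2\nu}\,\Theta\,(\mathbb E\varrho^2)^{1/2}.$$

*Proof.* The kernel of $\mathcal P_R$ has supremum $O(R^d)$ and $H^1$ norm $O(R^{1+d/2})$. Thus Theorem 5.2 applies to $G=cR^{-d}\mathcal P_R$, with $c$ small and $m=1/2+2\nu$.

In (5.1) use (4.3) and (4.6) with $r=m$, except in the diffusive term, where we take $r=m+1/2$. For every realization this gives
$$\int_0^{t_*}|\mathcal R(\phi)|\,dt\lesssim h^{2\nu}\varrho\,\Big(\int_0^{t_*}\big(\|\phi\|_{H^m}^2+\mu\|\phi\|_{H^{m+1/2}}^2\big)\,dt\Big)^{1/2}.$$
For $\phi=Ke$ we have $\|\phi\|_{H^r(\Omega)}\lesssim\Theta\|K\|_{H^r(\Omega^2)}$. Since $e(0)$ is orthogonal to $V_h$, we also have
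$$|(K(0)e(0),e(0))_\Omega|\lesssim h^{2\nu}\varrho\,\Theta\,\|K(0)\|_{H^{2\nu}(\Omega^2)}.$$
Insert these bounds in (5.2), and apply the Cauchy–Schwarz inequality and Theorem 5.2. ∎

**Theorem 7.2 (A priori error estimate in weak norms).** *Let $u$ solve (2.1) with the velocity (2.2)–(2.3), and let $u_h$ solve (4.1). Let $0<\nu<1/4$ if $d=3$, and $0<\nu<1/12$ if $d=2$. Then, uniformly in $\mu\in(0,1]$, $t\in I$, $R\ge1$ and $\mathfrak h\in(0,1]$,*
$$\big(\mathbb E\|\mathcal P_R(u-u_h)(t)\|_\Omega^2\big)^{1/2}\lesssim R^{d/2}h^\nu\,\Theta,\tag{7.1}$$
$$\big(\mathbb E\|\tilde e\|_\Omega^2\big)^{1/2}\lesssim\mathfrak h^{-d/4}h^\nu\,\Theta,\qquad\big(\mathbb E\|\tilde e\|_{\mathfrak h}^2\big)^{1/2}\lesssim\mathfrak h^{-1/2}h^{2\nu/d}\,\Theta.\tag{7.2}$$

*Proof.* Estimate (4.2) and Lemma 4.1 give $\varrho\lesssim X\Theta$. Hence (7.1) follows from Theorem 7.1 and Lemma 4.2.

The squares of the two norms in (7.2) weight $|\hat e(p)|^2$ by $(1+\mathfrak h|p|^2)^{-2}$ and $(1+\mathfrak h|p|^2)^{-1}$. For the first, apply (7.1) with $R=2^j\mathfrak h^{-1/2}$ and sum the series $\sum_{j\ge0}2^{(d-4)j}$. For the second,
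$$\mathbb E\|\tilde e\|_{\mathfrak h}^2\lesssim\mathfrak h^{-1}\Theta^2\sum_{R\text{ dyadic}}R^{-2}\min\{R^dh^{2\nu},1\}\lesssim\mathfrak h^{-1}\Theta^2h^{4\nu/d}(1+|\log h|).$$
The logarithm is removed by starting from a slightly larger $\nu$. ∎

### 7.2. Convergence in $L^2$ and of the dissipation

For $f=0$, the physical and the numerical dissipation up to time $t$ are
$$\varepsilon(t)=2\mu\int_0^t\|\nabla u\|_\Omega^2\,ds,\qquad\varepsilon_h(t)=\|u_0-\pi_hu_0\|_\Omega^2+2\int_0^t\big(\mu\|\nabla u_h\|_\Omega^2+|u_h|_s^2\big)\,ds .$$

**Theorem 7.3 (A priori error estimate in $L^2$).** *Let $d=3$. There is an absolute constant $\nu_0>0$ such that, uniformly in $\mu\in(0,1]$,*
$$\big(\mathbb E\|u-u_h\|_Q^2\big)^{1/2}\lesssim h^{\nu_0}\big(\|u_0\|_\Omega+\|f\|_Q\big).\tag{7.3}$$
*If $f=0$, then also*
$$\mathbb E\int_I|\varepsilon(t)-\varepsilon_h(t)|\,dt\lesssim h^{\nu_0}\|u_0\|_\Omega^2.\tag{7.4}$$

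*Proof.* For $R'>R$, Theorem 6.2 bounds $(\mathcal P_{R'}-\mathcal P_R)u_h$. Let $h\to0$, using (7.1), and then let $R'\to\infty$. This shows that $u$ also satisfies the bound of Theorem 6.2. Therefore
$$\mathbb E\|e\|_Q^2\lesssim\big(R^3h^{2\nu}+R^{-\varsigma}\big)\Theta^2 .$$
Take $\nu=1/5$ and $R=h^{-1/10}$ to obtain (7.3) with $\nu_0=\varsigma/20$.

The two energy identities give $\varepsilon(t)-\varepsilon_h(t)=\|u_h(t)\|_\Omega^2-\|u(t)\|_\Omega^2$. Hence (7.4) follows from (7.3). ∎

**Remark 7.4 (The stabilization is needed).** Let $d=3$ and $f=0$. Fix a mesh of sufficiently small size $h_0$ and a smooth $u_0\ne0$ orthogonal to $V_{h_0}$. Then $u_{h_0}=0$, so (7.3) gives
$$\mathbb E\|u\|_Q^2\le\tfrac14T\|u_0\|_\Omega^2\qquad\text{for every }\mu\in(0,1].$$
Thus the flow dissipates anomalously, and the quantities compared in (7.4) do not vanish with $\mu$.

Now apply the standard Galerkin method, $\gamma=0$, to this datum with $\mu=h^3$. The inverse inequality gives $\|u_h(t)\|_\Omega\ge e^{-Ch}\|\pi_hu_0\|_\Omega$. Consequently
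$$\liminf_{h\to0}\big(\mathbb E\|u-u_h\|_Q^2\big)^{1/2}\ge\tfrac12T^{1/2}\|u_0\|_\Omega .$$

**Remark 7.5 (The randomness is needed).** For fixed $h$, the solution of (4.1) is continuous in $\mu\in[0,1]$. Estimate (7.1) therefore implies that $\mathcal P_Ru$ converges in mean square as $\mu\to0$, for every $R$.

By [9], there are a divergence free field in $C^{1/3}([0,2]\times\mathbb T^2)$ and a smooth datum for which $u$ has two distinct weak limit points as $\mu\to0$. With this field as $\overline\beta$, estimate (7.1) is false if $\beta'=0$. It becomes true when a fluctuation satisfying (2.3) is added, however small its amplitude.

### 7.3. Conclusion

We have shown that a passive scalar in a Gaussian flow with Kolmogorov scaling can be approximated to a prescribed accuracy on a mesh that is independent of the Péclet number. The number of spatial unknowns is polynomial in the inverse of the tolerance. A standard stabilized method with any fixed penalty parameter achieves this without access to the unresolved eddies. In three dimensions it also reproduces the physical dissipation.

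The analysis is restricted to periodic domains and to semidiscretization with affine elements. The velocity is a kinematic model and does not solve the Navier–Stokes equations. We do not claim that the exponents are optimal. In particular, the value of $\nu_0$ given by the proof is extremely small, and we have not proved (7.3) for $d=2$.

## References

1. D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, Variational methods for the kinetic Fokker–Planck equation, arXiv:1902.04037.
2. S. Armstrong and V. Vicol, Anomalous diffusion by fractal homogenization, *Ann. PDE* 11 (2025).
3. E. Burman, Robust error estimates in weak norms for advection dominated transport problems with rough data, arXiv:1303.1964.
4. E. Burman, M. A. Fernández and P. Hansbo, Continuous interior penalty finite element method for Oseen's equations, *SIAM J. Numer. Anal.* 44 (2006).
5. E. Burman and P. Hansbo, Edge stabilization for Galerkin approximations of convection–diffusion–reaction problems, *Comput. Methods Appl. Mech. Engrg.* 193 (2004).
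6. P.-E. Chaudru de Raynal, Weak well posedness for hypoelliptic stochastic differential equation with singular drift: a sharp result, arXiv:1606.05458.
7. M. Chaves, K. Gawędzki, P. Horvai, A. Kupiainen and M. Vergassola, Lagrangian dispersion in Gaussian self-similar velocity ensembles, *J. Stat. Phys.* 113 (2003).
8. A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, *Nonlinearity* 21 (2008).
9. M. Colombo, G. Crippa and M. Sorella, Anomalous dissipation and lack of selection in the Obukhov–Corrsin theory of scalar turbulence, *Ann. PDE* 9 (2023).
10. C. De Lellis, An Obukhov–Corrsin–Yaglom law for a kinematic model of turbulence, arXiv:2611.07076.
11. J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, *Trans. Amer. Math. Soc.* 367 (2015).
12. J. Douglas and T. Dupont, Interior penalty procedures for elliptic and parabolic Galerkin methods, *Lecture Notes in Phys.* 58, Springer, 1976.
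13. T. D. Drivas, L. Galeati and U. Pappalettera, Anomalous dissipation and regularization in isotropic Gaussian turbulence, arXiv:2509.10211.
14. G. L. Eyink and D. Benveniste, Suppression of particle dispersion by sweeping effects in synthetic turbulence, *Phys. Rev. E* 87 (2013), 023011.
15. C. Fefferman and S. Mayboroda, Richardson dispersion and anomalous dissipation for the random velocity model with controlled sweeping, arXiv:2611.07694.
16. N. Fehn, M. Kronbichler and G. Lube, From anomalous dissipation through Euler singularities to stabilized finite element methods for turbulent flows, *Flow Turbul. Combust.* 115 (2025).
17. U. S. Fjordholm, K. H. Karlsen and P. H. C. Pang, Convergent finite difference schemes for stochastic transport equations, arXiv:2309.02208.
18. L. Hörmander, Hypoelliptic second order differential equations, *Acta Math.* 119 (1967).
19. P.-E. Jabin and D. Zhou, Discretizing advection equations with rough velocity fields on non-Cartesian grids, arXiv:2211.06311.
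20. T. Komorowski and S. Peszat, Transport of a passive tracer by an irregular velocity field, *J. Stat. Phys.* 115 (2004).
21. Y. Le Jan and O. Raimond, Integration of Brownian vector fields, *Ann. Probab.* 30 (2002).
22. E. Luongo and U. Pappalettera, Transport by rough Ornstein–Uhlenbeck flows: well-posedness and turbulent properties, arXiv:2612.40727.
23. R. C. Moura, A. Cassinelli, A. F. C. da Silva, E. Burman and S. J. Sherwin, Gradient jump penalty stabilisation of spectral/hp element discretisation for under-resolved turbulence simulations, *Comput. Methods Appl. Mech. Engrg.* 388 (2022), 114200.
24. J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).
25. V. Navarro-Fernández and A. Schlichting, Error estimates for a finite volume scheme for advection–diffusion equations with rough coefficients, arXiv:2201.10411.
26. A. Schlichting and C. Seis, Convergence rates for upwind schemes with rough coefficients, *SIAM J. Numer. Anal.* 55 (2017).
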